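# Short proofs for maximal tree exploration with energy-constrained agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** A team of $k$ agents, each able to traverse $B$ edges, must visit as many vertices of an unknown tree as possible. Bampas, Chalopin, Das, Hackfeld and Karousatou proved that their algorithm Divide & Explore is 3-competitive. We give a short proof, based on a pigeonhole bound on what one additional agent is worth to the offline optimum. We also give a short proof of their lower bound $(5+3\sqrt{17})/8\approx 2.17$. Both proofs are self-contained.

## 1. Introduction

**Model.** There are $k$ agents at the root of an unknown finite tree $T$. Each can make at most $B$ edge traversals and need not return. On arriving at a vertex, an agent learns its degree and the port of arrival. All knowledge is shared instantly, and agents may wait. A deterministic online algorithm is *$\rho$-competitive* if, on every instance, an optimal offline solution visits at most $\rho$ times as many vertices as the algorithm does.

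**Known results.** The following theorems are due to Bampas et al. [1].

> **Theorem A.** There is a 3-competitive online algorithm. Specifically, Divide & Explore is 3-competitive.
>
> **Theorem B.** No online algorithm has competitive ratio less than $(5+3\sqrt{17})/8$.

They also show that 3 is tight for their algorithm. The problem is treated again in Chapter 3 of Hackfeld's thesis [2]. I know of no better bounds and no simpler proofs, so the comparisons below are with [1].

**What is new.** The bounds are unchanged. The contribution is their proofs.

The proof of Theorem A in [1] tracks a family of subtrees, a separate reserve for each, and an auxiliary tree connecting their roots. It then sorts the optimal agents by how deeply they enter the auxiliary tree and applies an exchange argument. We replace this machinery by one pigeonhole inequality (Lemma 1). The theorem follows by induction on the number of agents, with a potential that depends on just three numbers.

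The algorithmic ideas come from [1]: search from both ends, and split at the threshold $1/3$. So does the amortization behind Lemma 2. Cutting a depth-first tour into energy-limited pieces is a standard device; see, for example, [3].

For Theorem B we keep the tree shape, its asymptotic proportions and the offline solution of [1]. The adversary of [1] uses vertex budgets and active and passive subtrees, and its analysis takes a long appendix. We replace it by three local rules and one accounting inequality (Lemma 3).

## 2. Proof of Theorem A

In this section we count edges. Let $\mathrm{ALG}$ be the number of edges the algorithm explores. Let $\mathrm{OPT}_j$ be the largest number of edges covered by $j$ walks of length at most $B$ from the root. Vertex counts exceed edge counts by one, so it suffices to prove $\mathrm{OPT}_k\le 3\,\mathrm{ALG}$.

If $k=1$, depth-first search explores all of $T$ or at least $B/2$ edges. So assume $k\ge2$ and $B\ge 1$.

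### 2.1 The algorithm

View the depth-first tour of $T$, in port order, as a cycle. Its steps are called *arcs*, and each edge of $T$ gives two arcs. Each *position* $p$ on the cycle is an occurrence of a vertex $v(p)$. An agent walking directly from the root to $v(p)$ arrives with energy
$$f(p)=B-\operatorname{depth}v(p).$$

Initially all arcs are unmarked. In a *sweep* from $p$, a fresh agent walks directly to $v(p)$ and then follows the tour in a chosen direction, marking arcs. It stops after $f(p)$ arcs, or earlier if the next arc is already marked.

A *gap* is a maximal run of unmarked arcs, including its two end positions. A *block* is a maximal run of marked arcs. Let $M$ be the current maximum of $f$ over all positions in gaps.

**Start** with two sweeps in opposite directions from the initial position of the tour. While gaps and fresh agents remain, perform any round of one of the following types.

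- **Single round.** Sweep into a gap from an end $p$ with $f(p)\ge 2M/3$.
- **Double round.** Sweep in both directions from a position $z$ that has $f(z)=M$ and has more than $M/3$ arcs of its gap on each side.

If only one agent is left for a double round, it may do anything.

**A round can always be found online.** A position is specified by a vertex and two cyclically consecutive ports. So the agents know the ends of all gaps and can follow the tour locally. The shallowest vertex of a gap $[x,y]$ is the lowest common ancestor $u$ of $v(x)$ and $v(y)$, so $M$ is known too.

Take a gap $[x,y]$ attaining $M$. If one of its ends has $f\ge 2M/3$, a single round is available. Otherwise $v(x)$ and $v(y)$ lie more than $M/3$ below $u$, under different children. A double round is then available from the position at $u$ just before the descent towards $v(y)$.

### 2.2 The analysis

If no gap is left, all of $T$ is explored. So suppose a gap remains after the last complete round. Let $c$ be the current number of marked arcs and $g\ge1$ the current number of gaps. Put
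$$\Phi=\tfrac32\,c-gM .$$

The value $M$ is nonnegative and never increases. Existing blocks only grow or merge. A new block arises only from two opposite sweeps of full length. Hence every block has at least $2M$ arcs. A cycle has as many blocks as gaps, so
$$c\ge 2gM. \tag{1}$$

**Lemma 1.** *After the start and after each round, for every $j\ge1$,*
$$\mathrm{OPT}_j\le\max\{\mathrm{OPT}_{j-1}+M,\ \Phi\}.$$

*Proof.* Each gap is a walk that stays at depth at least $B-M$. It therefore stays in the subtree of a single vertex of depth $B-M$, which we call its *gate*. There are at most $g$ gates. Take $j$ optimal walks.

If two of them visit the same gate, they share the $B-M$ edges above it. Deleting one of the two loses at most $M$ edges, so $\mathrm{OPT}_j\le \mathrm{OPT}_{j-1}+M$.

Otherwise at most $g$ of the walks visit a gate, and each covers at most $M$ edges below gates. Every edge that is not below a gate has both its arcs marked. Hence $\mathrm{OPT}_j\le c/2+gM$, which is at most $\Phi$ by (1). ∎

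**Lemma 2.** *A round with $a\in\{1,2\}$ agents increases $\Phi$ by at least $aM$, where $M$ is the value before the round.*

*Proof.* We may hold $M$ fixed, since lowering it only increases $\Phi$.

A single round either removes a gap or marks at least $2M/3$ arcs. In both cases it gains at least $M$.

In a double round, first cut the gap at $z$ into two gaps, which loses $M$. Each sweep then either marks $M$ arcs, or marks more than $M/3$ arcs and removes its gap. In both cases it gains at least $3M/2$. The net gain is at least $2M$. ∎

**Conclusion.** We claim that $\mathrm{OPT}_i\le\Phi$ after the start and after each complete round, where $i$ is the number of agents used so far.

After the start, $\mathrm{OPT}_2\le 2B\le 3B-M=\Phi$. Suppose the claim holds before a round with $a$ agents. Applying Lemma 1 $a$ times to the state before the round gives $\mathrm{OPT}_{i+a}\le\Phi+aM$. By Lemma 2, the claim holds after the round.

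After the last complete round we have $i\ge k-1$. One more application of Lemma 1, together with $g\geq 1$, gives
$$\mathrm{OPT}_k\le\Phi+M\le\tfrac32\,c\le 3\,\mathrm{ALG}.$$
So the algorithm of Section 2.1 is 3-competitive. ∎

### 2.3 Divide & Explore is a special case

To obtain the statement about the particular algorithm of [1], we check that it performs rounds of the above types.

Divide & Explore starts with a left-first and a right-first depth-first search from the root. It keeps a family of edge-disjoint subtrees, initially $\{T\}$. For an unfinished member $S$, let $v_L$ and $v_R$ be its leftmost and rightmost unexplored vertices. The root $r_S$ is moved down to the lowest common ancestor of their parents.

Each iteration picks an unfinished $S$ with shallowest root. Put $b=B-\operatorname{depth}r_S$, and let $\delta_L,\delta_R$ be the distances from $r_S$ to $v_L,v_R$.

1. If $\delta_L\le\max\{1,b/3\}$, one agent searches $S$ left-first from $v_L$. Failing that, if $\delta_R\le\max\{1,b/3\}$, one agent searches $S$ right-first from $v_R$.
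2. Otherwise $S$ is split at $r_S$ into the branch containing $v_R$ and the rest. Starting at $r_S$, one agent searches the rest right-first, and another searches the branch left-first.

For the comparison, we *trim* the gaps between rounds: while the first or last arc of a gap belongs to an explored edge, mark it. Trimming preserves (1) and the inequality $c\le2\,\mathrm{ALG}$, and it does not decrease $\Phi$. So Section 2.2 still applies.

We verify inductively that trimmed gaps correspond one-to-one to unfinished subtrees, with the same unexplored edges. This holds after the start.

The two arcs of an unexplored edge lie in the same gap. So the trimmed gap $[x,y]$ of $S$ begins with the descent to $v_L$ and ends with the ascent from $v_R$. Its shallowest vertex is therefore $r_S$, and $b=M$ for the chosen $S$.

Every explored edge has a marked arc. Hence any subtree entered while following the gap, in either direction, is wholly unexplored or contains $v_L$ or $v_R$. The searches therefore follow the gap without skipping anything. If a search stops because its subtree is finished, the rest of the corresponding sweep would be marked by trimming anyway.

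In case 1, the sweep starts at an end of the gap. Writing $\delta$ for the relevant one of $\delta_L,\delta_R$, this end has $f=M-(\delta-1)\ge2M/3$. This is a single round.

In case 2, both sweeps start at the position at $r_S$ just before the descent towards $v_R$. The two sides have at least $\delta_L>M/3$ and $\delta_R>M/3$ arcs. This is a double round, and its two sides correspond to the two new subtrees.

This completes the proof of Theorem A. ∎

## 3. Proof of Theorem B

Let $\rho=(5+3\sqrt{17})/8$, which satisfies $\rho(2\rho+\tfrac52)=5\rho+4$. For an integer $\ell\ge2$, put
$$k=2\ell-1,\quad \Delta=k^2+k,\quad t=\ell\Delta,\quad d=\lceil\rho t\rceil,\quad B=3d+2t-1,\quad Q=d+\tfrac32t .$$
Then $3t\le Q<4t$. Fix an online algorithm, and order any simultaneous moves arbitrarily.

### 3.1 The adversary

From the root run $\ell$ edge-disjoint paths of length $d$. Each ends in a *hub* with $\Delta$ children. The proper descendants of a hub form its *region*, and their *level* is their distance from the hub.

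An agent is a *native* of the first hub it reaches, and of that hub's region. The first native is the region's *leader*, and the others are its *followers*.

An agent $A$ that reaches a second hub is a *visitor* there. Let $e_A$ be its energy on first arrival, and put $e_A=0$ if $A$ never reaches a second hub. Since $e_A\le B-3d<2t<2d$, a visitor cannot afterwards reach any other hub. Let $h_A$ be the number of vertices that $A$ visits in its native region. If $A$ reaches a second hub, it has crossed the edge above each of these vertices at least twice, so
$$h_A+e_A/2\le t. \tag{2}$$

Some vertices will be declared *forks*. For $v$ in a region, let $u(v)$ be the nearest hub or fork strictly above $v$. A visit to $v$ is *safe* if the agent still has enough energy to return to $u(v)$.

When an agent discovers a vertex $v$ of a region, the adversary answers as follows.

1. If the visit is unsafe, or the agent is a follower of this region, then $v$ is a leaf.
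2. Otherwise, if $v$ has level $t$, then $v$ is a fork with $\Delta$ children.
3. Otherwise $v$ has one child.

When the algorithm has stopped, attach $k$ paths of length $B$ to each region vertex that has been created but not visited. This defines $T$. A region is *finished* if all its vertices were visited.

We use two facts.

- **(F1)** Each agent makes at most one unsafe discovery. After an unsafe discovery of $v$, it is confined to the explored, unbranched path between $u(v)$ and $v$, and it cannot reach $u(v)$.
- **(F2)** Only a region's leader discovers its forks. A safe visit at level $t$ requires energy $2t$ at the hub, and visitors have less.

### 3.2 Accounting for one region

**Lemma 3.** *Suppose a region has $n$ natives and $N$ visited non-leaf vertices. Let $\varphi=1$ if it is finished, and $\varphi=0$ otherwise. Then*
$$N+\sum_{A\text{ native}}\frac{e_A}2-\sum_{A\text{ visitor}}\frac{e_A}2\ \le\ Q+(n-1-\varphi)\,t. \tag{3}$$
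*Moreover, at most $4\Delta$ leaves of the region are visited.*

*Proof.* Let $R_A$ be the set of non-leaf vertices of the region that $A$ visits safely. Let $L$ be this set for the leader, with $L=\emptyset$ if $n=0$. Let $P$ be the set of region vertices on paths from the hub to forks. By (F2), $P\subseteq L$.

If $R_A\neq\emptyset$, take the walk of $A$ from its first arrival at the hub to its last safe visit in the region, say at $v$. Extend this walk up to $u(v)$. The agent has enough energy for the extended walk. Every edge of that walk is used at least twice, except possibly the at most $t$ edges between the hub and $u(v)$. Therefore
$$|L|\le\frac{B-d+t}2\le Q,\qquad\text{and}\qquad |R_A\setminus P|\le \frac{e_A}2\ \text{ for each visitor }A.$$

Each fork contributes its own $t$ vertices to $L$, and $Q<4t$. So there are at most three forks, and hence at most $4\Delta$ visited leaves.

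Every visited non-leaf vertex lies in $L$ or in $R_A$ for some visitor $A$. Define the overlap
$$w=\sum_{A\text{ visitor}}|R_A\cap(L\setminus P)|.$$
Then $N\le |L|-w+\sum_{A\text{ visitor}}e_A/2$. So the left side of (3) is at most
$$X=|L|-w+\sum_{A\text{ native}}e_A/2 .$$

If there is no leader, or the leader reaches a second hub, then (2) gives $X\le nt\le Q+(n-2)t$, and we are done.

Otherwise let $H$ be the sum of $h_A$ over the followers. By (2), every follower satisfies $e_A/2\le t-\min\{t,h_A\}$; this is trivial if it reaches no second hub. Hence
$$X\le |L|-w+(n-1)t-\min\{t,H\}. \tag{4}$$
This proves (3) unless the region is finished and $H<t$. Assume that this is the case.

A fork would have at least $\Delta>k$ leaves below it. By (F1), a follower would have discovered one of them, giving $H\ge t$. So there is no fork, $P=\emptyset$, and the region consists of $\Delta$ paths with at most $t$ vertices each. The set $L$ meets each path in an initial segment. We count $L$ according to who discovered the leaf of the path.

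- *The leader.* By (F1) there is at most one such path, and it contributes at most $t$.
- *A follower.* These paths together contribute at most $H$.
- *A visitor $A$.* If the leaf has level $y$, then $A$ safely visited the first $\lfloor y/2\rfloor$ vertices on its way down. The segment in $L$ has at most $y-1$ vertices, so at least half of it lies in $R_A$. These paths together contribute at most $2w$.

Thus $|L|\le t+H+2w$. Averaging this with $|L|\le Q$, and using $Q\ge 3t$, gives
$$|L|-w-H\le (Q+t)/2\le Q-t.$$
Now (4) implies (3). ∎

### 3.3 The ratio

Let $F$ be the number of finished regions. All constants implied by $O(\cdot)$ are absolute. Note that $F\le\ell\le t$ and $B=O(t)$.

**The online algorithm.** Sum (3) over all regions. The terms $e_A/2$ cancel. Adding the root, the paths to the hubs and at most $4\ell\Delta=4t$ leaves, we find that the algorithm visits at most
$$1+\ell d+\ell Q+(k-\ell-F)t+4t=\ell\left(2d+\tfrac52t\right)-Ft+O(t) \tag{5}$$
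vertices.

**An offline solution.** Since $k<2\ell$, some region has no follower. By (F1), at most $k$ of its leaves were discovered. So at least $\Delta-k=k^2$ child subtrees of its hub contain no discovered leaf. The agents made at most $kB$ moves, so one of these subtrees has at most $B/k$ visited vertices. It therefore contains an unvisited vertex $v^*$, of depth at most $d+B/k+1$, to which $k$ long paths were attached.

Send one agent straight down for $B$ steps into each of the $\ell-F$ unfinished regions, passing through $v^*$ in the region that contains it. Send all remaining agents through $v^*$ into distinct unused paths. This visits at least
$$k(B-d)+(\ell-F)d-B-k=\ell(5d+4t)-Fd-O(t) \tag{6}$$
vertices.

**Comparison.** Put $Z=\ell(2\rho+\tfrac52)-F$, so that $Z\ge\ell$. Since $d=\rho t+O(1)$, the bound (5) is $t(Z+O(1))$. Since $\rho(2\rho+\tfrac52)=5\rho+4$, the bound (6) is $t(\rho Z-O(1))$. The competitive ratio is therefore at least $\rho-O(1/\ell)$. Letting $\ell\to\infty$ proves Theorem B. ∎
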